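\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathbb{L}_2}
\newcommand{\M}[1]{\Vert #1\Vert_{M^+}}

\title{A short proof of the Gordin--Peligrad criterion for martingale approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gordin and Peligrad characterized the stationary sequences whose partial sums can be approximated, in maximal $\LL$ norm, by a martingale with stationary increments. We derive both halves of their theorem from one elementary lemma. Applied to an average of the process, the lemma gives sufficiency. Applied to the averaged approximation error, it gives necessity in a single estimate. The same argument covers approximation in mean square and non-adapted sequences.
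\end{abstract}

\section{Introduction and results}

The purpose of this note is to simplify the proof of the main theorem of Gordin and Peligrad \cite{GP}. That theorem identifies the stationary processes admitting a martingale approximation strong enough to yield the functional central limit theorem.

Let $T$ be an invertible, bimeasurable, measure-preserving map of a probability space $(\Omega,\F,P)$, with invariant $\sigma$-field $\mathcal I$. Ergodicity is not assumed. Fix a $\sigma$-field $\F_0\subseteq T^{-1}\F_0$ and put $\F_k=T^{-k}\F_0$ and $\E_k=\E(\,\cdot\mid\F_k)$, so that $(\E_kZ)\circ T=\E_{k+1}(Z\circ T)$. For a centered $X_0\in\LL(\F_0)$, write
\[
X_k=X_0\circ T^k,\qquad S_n=X_0+\dots+X_{n-1}.
\]
Additive functionals of a stationary Markov chain are included by taking for $T$ the shift on path space. The martingale differences form the closed subspace
\[
\D=\{D\in\LL(\F_1):\E_0D=0\}
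\]
of $\LL$. As in \cite{GP}, a \emph{martingale with stationary increments} is a sequence $M_n=\sum_{i=0}^{n-1}D\circ T^i$ with $D\in\D$.

The comparison of $S_n$ with such a martingale goes back to Gordin \cite{G} and Heyde \cite{H}. Dedecker, Merlev\`ede and Voln\'y \cite{DMV} and Zhao and Woodroofe \cite{ZW} determined when it is possible to have
\begin{equation}\label{MA}
\E(S_n-M_n)^2/n\to0.
\end{equation}
For functional limit theorems one asks for more, namely
\begin{equation}\label{MMA}
\E\Bigl(\max_{1\le k\le n}(S_k-M_k)^2\Bigr)\big/n\to0.
\end{equation}

Let $S_n(t)=S_{[nt]}+(nt-[nt])X_{[nt]}$ for $0\le t\le1$, and let $W$ be Wiener measure on $C([0,1])$. The \emph{conditional functional central limit theorem} \cite{DM} holds with the invariant variable $\eta\ge0$ if $\E_0(S_n^2)/n\to\eta$ in $\mathbb L_1$ and
\begin{equation}\label{FCLT}
\Bigl\Vert \E_kf\bigl(S_n(\cdot)/\sqrt n\bigr)-\int f(x\sqrt\eta)\,dW(x)\Bigr\Vert_1\to0
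\end{equation}
for all $k\ge0$ and all continuous $f:C([0,1])\to\mathbb R$ with $\sup_x|f(x)|/(1+\Vert x\Vert_\infty^2)<\infty$.

The criterion involves the variables
\[
Y_0^m=\frac1m\,\E_0(X_1+\dots+X_m)
\]
and the following seminorm on $\LL$, which we allow to take the value $+\infty$:
\[
\M{Z}=\limsup_{n\to\infty}\frac1{\sqrt n}\Bigl\Vert\max_{1\le k\le n}\Bigl|\sum_{j=1}^kZ\circ T^j\Bigr|\Bigr\Vert_2 .
\]

\begin{theorem}[{\cite[Theorem 1]{GP}}]\label{T1}
A martingale with stationary increments satisfying \eqref{MMA} exists if and only if
\begin{equation}\label{MAX}
\lim_{m\to\infty}\M{Y_0^m}=0 .
\end{equation}
In that case the martingale is unique, and the conditional functional central limit theorem holds.
\end{theorem}

The proof also gives the companion criterion for the seminorm
$\Vert Z\Vert_+=\limsup_n n^{-1/2}\Vert\sum_{j=1}^nZ\circ T^j\Vert_2$.

\begin{theorem}[{\cite[Theorem 2]{GP}}]\label{T2}
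A martingale with stationary increments satisfying \eqref{MA} exists if and only if $\Vert Y_0^m\Vert_+\to0$. In that case it is unique.
\end{theorem}

The proof in \cite{GP} starts from the construction of Wu and Woodroofe \cite{WW}. The correctors $\theta_0^m=m^{-1}\sum_{i\le m}\E_0S_i$ produce martingale differences $D^m$ and a decomposition of $S_n$ with a remainder $R_n^m$. Necessity then takes four stages. One shows that $\max_{k\le n}\Vert\E_0S_k\Vert_2=o(\sqrt n)$, bounds the diagonal remainder $R_n^n$, deduces that $D^n$ converges to the given martingale difference, and returns to fixed $m$ to estimate $Y_0^m$. The same construction and diagonal bound are used for the related results in \cite{ZW,P,MPP}.

The proof below needs no correctors, no remainders and none of the first three stages. It uses the fact that $Y_0^m$ is unchanged when a martingale is subtracted from $X_1+\dots+X_m$. Hence $Y_0^m$ is the conditional expectation of the \emph{averaged error}, and Lemma~\ref{L} bounds it directly.

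Several ingredients are borrowed. Shifting martingale projections to a common time is the classical device of \cite{G,H}, and the projections of $S_n-M_n$ also underlie the criterion of \cite{DMV}. The Cauchy argument in Step~2 is that of \cite{GP}, and the differences $D^m$ found there coincide with those of \cite{WW,GP}, although no formula for them is needed. Our contribution is to state Lemma~\ref{L} for an arbitrary variable and to read off both implications from it.

We use three standard facts.

\begin{itemize}
\item For $D\in\D$, orthogonality of the increments and Doob's inequality give
\begin{equation}\label{doob}
\Vert D\Vert_2\le\M{D}\le2\Vert D\Vert_2 .
\end{equation}

\item For $Z\in\LL$,
\begin{equation}\label{cob}
\M{Z\circ T-Z}=0 .
\end{equation}
Indeed, the partial sums telescope. For $a>0$ we have
$\E\max_{1\le k\le n}Z^2\circ T^k\le a^2+n\E(Z^2\mathbf 1_{|Z|>a})$, so
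$\M{Z\circ T-Z}^2\le4\E(Z^2\mathbf 1_{|Z|>a})$. Now let $a\to\infty$.

\item For $D\in\D$, the martingale $M_n$ satisfies \eqref{FCLT}, in place of $S_n$, with $\eta=\E(D^2\mid\mathcal I)$; see \cite{DM}. As in \cite{GP}, we quote this classical theorem, and it serves only for the last assertion of Theorem~\ref{T1}.
\end{itemize}

\section{Proof of Theorem \ref{T1}}

Write $Z\sim Z'$ when $\M{Z-Z'}=0$. This equivalence relation respects linear combinations, and equivalent variables have the same seminorm. By \eqref{cob}, $Z\circ T^j\sim Z$ for all $Z\in\LL$ and $j\in\mathbb Z$. By stationarity, \eqref{MMA} says exactly that $X_0\sim D$.

\medskip
\noindent\textit{Step 1. Construction of a martingale difference from one block.}

\begin{lemma}\label{L}
For every $m\ge1$ and $V\in\LL(\F_m)$ there is $\Delta\in\D$ such that
\[
V-\E_0V\sim\Delta\qquad\text{and}\qquad\Vert\Delta\Vert_2\le\sqrt m\,\Vert V\Vert_2 .
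\]
\end{lemma}

\begin{proof}
The variables $d_j=\E_{j+1}V-\E_jV$, $0\le j<m$, are orthogonal and add up to $V-\E_0V$. Each $d_j\circ T^{-j}$ lies in $\D$ and is equivalent to $d_j$. Take $\Delta=\sum_jd_j\circ T^{-j}$. By the Cauchy--Schwarz inequality,
\[
\Vert\Delta\Vert_2\le\sum_j\Vert d_j\Vert_2\le\sqrt m\,\Vert V-\E_0V\Vert_2\le\sqrt m\,\Vert V\Vert_2 .\qedhere
\]
\end{proof}

\noindent\textit{Step 2. Sufficiency and uniqueness.}

Assume \eqref{MAX} and take $V=(X_1+\dots+X_m)/m$. Then $V\sim X_0$ and $\E_0V=Y_0^m$, so the lemma provides $D^m\in\D$ with $X_0-D^m\sim Y_0^m$. By \eqref{doob},
\[
\Vert D^m-D^l\Vert_2\le\M{D^m-D^l}\le\M{Y_0^m}+\M{Y_0^l}.
\]
Thus $D^m$ converges in $\LL$ to some $D\in\D$, and
\[
\M{X_0-D}\le\M{Y_0^m}+2\Vert D^m-D\Vert_2\to0 .
\]
Hence $X_0\sim D$. If also $X_0\sim D'\in\D$, then $\Vert D-D'\Vert_2\le\M{D-D'}=0$.

\medskip
\noindent\textit{Step 3. Necessity.}

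Assume that $X_0\sim D\in\D$ and take $V=(X_1+\dots+X_m-M_m)/m\in\LL(\F_m)$. Now $V\sim X_0-D\sim0$, while still $\E_0V=Y_0^m$. The lemma and \eqref{doob} give
\begin{equation}\label{nec}
\M{Y_0^m}=\M{V-\E_0V}\le2\sqrt m\,\Vert V\Vert_2
=\frac2{\sqrt m}\Vert S_m-M_m+X_m-X_0\Vert_2 ,
\end{equation}
and the right-hand side tends to $0$ by \eqref{MMA}. This proves the equivalence.

\medskip
\noindent\textit{Step 4. The limit theorem.}

What remains is the usual transfer from $M_n$ to $S_n$. Let $A_n=S_n(\cdot)/\sqrt n$, let $B_n$ be the corresponding polygonal process of the martingale, and put $\eta=\E(D^2\mid\mathcal I)$. By \eqref{MMA}, $\E\Vert A_n-B_n\Vert_\infty^2\to0$.

Take expectations in \eqref{FCLT} for the martingale, first with $f$ bounded and then with $f=\Vert\cdot\Vert_\infty^2$. This shows that $B_n$ converges in law to some $B$, and that $\E\Vert B_n\Vert_\infty^2\to\E\Vert B\Vert_\infty^2<\infty$. Therefore $(\Vert B_n\Vert_\infty^2)$ is uniformly integrable, and so is $(\Vert A_n\Vert_\infty^2)$. Moreover, $(A_n,B_n)$ converges in law to $(B,B)$.

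For $f$ as in \eqref{FCLT}, the sequence $f(A_n)-f(B_n)$ is thus uniformly integrable and tends to $0$ in probability, hence in $\mathbb L_1$. Since $\E_k$ is a contraction of $\mathbb L_1$, \eqref{FCLT} passes from $M_n$ to $S_n$. The choice $k=0$, $f(x)=x(1)^2$ gives $\E_0(S_n^2)/n\to\eta$ in $\mathbb L_1$. \qed

\section{Applications}

\subsection{Application to approximation in mean square}

\begin{proof}[Proof of Theorem \ref{T2}]
The seminorm $\Vert\cdot\Vert_+$ also satisfies \eqref{doob} and \eqref{cob}, and \eqref{MA} says that $\Vert X_0-D\Vert_+=0$. Steps 1--3 therefore apply with $\Vert\cdot\Vert_+$ in place of $\M{\cdot}$. The right-hand side of \eqref{nec} already tends to $0$ under \eqref{MA}.
\end{proof}

\subsection{Application to non-adapted sequences}

Non-adapted criteria for \eqref{MA} are given in \cite{DMV,KV}, and a non-adapted sufficient condition for \eqref{MMA} is given in \cite{Gi}. The argument of Section~2 yields a necessary and sufficient one.

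\begin{proposition}
Let $X_0\in\LL$ be centered, but not necessarily $\F_0$-measurable, and set
\[
\widetilde Y^m=\frac1m\,(I-\E_m+\E_0)(X_1+\dots+X_m).
\]
Then \eqref{MMA} holds for some $D\in\D$ if and only if $\M{\widetilde Y^m}\to0$.
\end{proposition}

\begin{proof}
For any $V\in\LL$, Lemma~\ref{L} applied to $\E_mV$ gives $\Delta\in\D$ with
\[
V-(I-\E_m+\E_0)V\sim\Delta,\qquad\Vert\Delta\Vert_2\le\sqrt m\,\Vert V\Vert_2 .
\]
The operator $I-\E_m+\E_0$ annihilates $M_m$, so it maps the variables $V$ of both Step~2 and Step~3 to $\widetilde Y^m$. Repeat those two steps with this operator in place of $\E_0$.
\end{proof}

\end{document}
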